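# A short proof of the stability criterion for shock waves in compressible elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rectilinear Lax shock in two-dimensional isentropic neo-Hookean elastodynamics is uniformly stable if an explicit inequality holds, and weakly stable otherwise. This theorem is due to Morando–Trakhinin–Trebeschi and Trakhinin. We give a short, self-contained proof. After scaling, the exponent of the growing normal mode ranges over a half-plane with an ellipse removed. The Lopatinski condition fails exactly when this exponent takes one of two explicit values. The stability inequality says that both values lie inside the ellipse.

## 1. The theorem and its earlier proofs

### Setting

Consider a shock $x_1=0$ with downstream region $x_1>0$. Let $M$ be the downstream Mach number and $R=\rho^+/\rho^-$ the density ratio, so $R>0$ and $R\ne1$. Let $\mathcal F$ be the downstream deformation gradient divided by the sound speed. Denote its rows by $a,b\in\mathbb R^2$ and its columns by $f_j=(a_j,b_j)$. Put

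$$M_*^2=1+|a|^2,\qquad \ell=a\cdot b,\qquad \sigma^2=1+\mathcal F:\mathcal F+(\det\mathcal F)^2=M_*^2(1+|b|^2)-\ell^2,$$

with $M_*,\sigma>0$. The downstream Lax condition is $|a|<M<M_*$. Hence

$$m=M^2-|a|^2>0,\qquad \beta=\sqrt{M_*^2-M^2}\in(0,1).$$

The upstream Lax condition allows one to set the upstream perturbation to zero, and plays no further role. The stability problem, as formulated in [7, 10], concerns the downstream perturbation $U=(p,v,F_1,F_2)$, where $F_j=(F_{1j},F_{2j})$, and the front perturbation $\varphi$. With $L=\partial_t+\partial_1$, the equations for $x_1>0$ are

$$Lp+\operatorname{div}v=0,\qquad M^2Lv+\nabla p-\sum_j(f_j\cdot\nabla)F_j=0,\qquad LF_j-(f_j\cdot\nabla)v=0. \tag{1}$$

The boundary conditions on $x_1=0$ are

$$\begin{gathered}
v_2=(R-1)\partial_2\varphi,\qquad
\frac{\beta^2R}{2M^2}\,p=(1-R)\Big(\partial_t-\frac{\ell}{M^2}\partial_2\Big)\varphi,\\
v_1+\Big(1+\frac{\beta^2}{2M^2}\Big)p=\frac{\ell v_2}{M^2R},\qquad
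F_{1j}+a_jp=\frac{b_jv_2}{R},\qquad F_{2j}=a_jv_2 .
\end{gathered}\tag{2}$$

System (1) has the form $A_0\partial_tU+A_1\partial_1U+A_2\partial_2U=0$, with real symmetric $7\times7$ matrices and $A_0>0$.

We use the standard notions of Kreiss and Majda [1, 4, 5]. Consider modes proportional to $e^{st+i\omega x_2}$, with frequencies in

$$\Xi=\{(s,\omega)\in\mathbb C\times\mathbb R:\ \operatorname{Re}s\ge0,\ (s,\omega)\neq(0,0)\}.$$

For $\operatorname{Re}s>0$, let $E(s,\omega)\subset\mathbb C^7$ consist of the values at $x_1=0$ of the solutions of

$$A_1U'+(sA_0+i\omega A_2)U=0 \tag{3}$$

that decay as $x_1\to+\infty$. The space $E$ extends continuously to $\Xi$, as we prove below.

The *Lopatinski condition holds at* $(s,\omega)$ if (2), with $(\partial_t,\partial_2)$ replaced by $(s,i\omega)$, has no nonzero solution $(U,\varphi)\in E(s,\omega)\times\mathbb C$. The shock is *uniformly stable* if this condition holds on all of $\Xi$. It is *weakly stable* if the condition holds for $\operatorname{Re}s>0$ but fails at some point with $\operatorname{Re}s=0$.

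**Theorem** ([10, Theorem 2.1]). *A rectilinear Lax shock is uniformly stable if and only if*

$$(M_*^2+M^2)\sigma^2-(Rm+|b|^2)M_*^4+\ell^2(2M_*^2-M^2)>2M|\ell|\beta\sigma. \tag{4}$$

*Otherwise it is weakly stable.*

Since $(1+|b|^2)M_*^4=M_*^2(\sigma^2+\ell^2)$, the left side of (4) equals $M^2\sigma^2+\beta^2\ell^2-M_*^4(Rm-1)$. So (4) is equivalent to

$$M_*^4(Rm-1)<(M\sigma-\beta|\ell|)^2. \tag{5}$$

### Previous work

For $\mathcal F=0$, (5) is Majda's criterion $M^2(R-1)<1$ for isentropic gases [5].

Morando, Trakhinin and Trebeschi [7] proved that (4) is sufficient. They used an energy method, based on a dissipative symmetrization of the system for the second derivatives of $p$. They also proved necessity for two special classes of deformations.

Trakhinin [10] completed the theorem. He computed a $7\times7$ Lopatinski determinant and studied the transition to weak stability through the merging of two roots. His proof relies on [7] for sufficiency.

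Shafeev and Trakhinin [8] extended this spectral approach to three dimensions, where the determinants are $13\times13$, and obtained a necessary and sufficient condition there.

Plaza and Vallejo [6] treated Hadamard materials in Lagrangian coordinates in every dimension. They excluded violent instability and characterized uniform stability, assuming $h''>0$ and $h'''<0$ for the volumetric energy $h$. The theorem above makes no assumption on the third derivative.

### What is new

Our contribution is the proof. We determine the whole range of the growing exponent at once (Lemma 1), and we obtain the Lopatinski function in factored form by a three-line calculation (Lemma 3). Sufficiency, necessity and the absence of violent instability then all follow from testing two points against an ellipse. The proof needs no energy estimate, determinant expansion or analysis of merging roots, and it invokes no result from the papers above.

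Several ingredients are borrowed:

- Pairing with the single growing mode goes back to Gardner and Kruskal [2]; see also [1, 9].
- The dimension count in Lemma 2 is Hersh's argument [3].
- Hyperbolic substitutions are classical for rippled shocks in gases [11, 12].
- The equation $\beta^2\lambda^2=(1-Rm)\omega^2$ appears in [10], where it is extracted from the determinant by elimination.

## 2. Proof

The dot product is bilinear throughout, without complex conjugation. For $\lambda\in\mathbb C$ write

$$\Omega=s+\lambda,\qquad \zeta=(\lambda,i\omega),\qquad g=\lambda a+i\omega b,$$

so that $g_j=f_j\cdot\zeta$. By (1),

$$(sA_0+\lambda A_1+i\omega A_2)U=\Big(\Omega p+\zeta\cdot v,\ \ M^2\Omega v+p\zeta-\sum_jg_jF_j,\ \ (\Omega F_j-g_jv)_j\Big). \tag{6}$$

Substitution shows that this matrix annihilates the longitudinal wave

$$X=(-\zeta\cdot\zeta,\ \Omega\zeta,\ g_1\zeta,\ g_2\zeta)$$

whenever

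$$M^2\Omega^2=\zeta\cdot\zeta+g\cdot g. \tag{7}$$

The right side is $M_*^2\lambda^2+2i\ell\omega\lambda-(1+|b|^2)\omega^2$. Completing the square turns (7) into

$$(M_*^2\lambda+i\ell\omega)^2-(MM_*\Omega)^2=\sigma^2\omega^2. \tag{8}$$

Let $H$ be the closed right half-plane. For $\omega\ne0$, define the open elliptical region

$$D_\omega=\big\{x+iy:\ M^2M_*^2x^2+(M_*^2y+\beta\ell\operatorname{sgn}\omega)^2<M^2\sigma^2\big\}.$$

**Lemma 1.** *Equation (7) has a continuous solution $\lambda(s,\omega)$ on $\Xi$ such that:*

1. *$\Omega\ne0$ and $\zeta\neq0$ everywhere, and $\operatorname{Re}\lambda>0$ when $\operatorname{Re}s>0$;*
2. *for each $\omega\neq0$, the map $s\mapsto\beta\lambda/|\omega|$ is a bijection of $H$ onto $H\setminus D_\omega$.*

*Proof.* Let $S=\{r+i\tau:\ r\ge0,\ |\tau|\le\pi/2\}$. We have

$$\begin{aligned}
\sinh(r+i\tau)&=\sinh r\cos\tau+i\cosh r\sin\tau,\\
\cosh(r+i\tau)&=\cosh r\cos\tau+i\sinh r\sin\tau.
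\end{aligned}\tag{9}$$

Both functions map the vertical segments of $S$ with $r>0$ onto nested right half-ellipses, whose semi-axes increase to infinity with $r$. Also, $\sinh$ maps the segment $r=0$ onto $[-i,i]$. Thus $\sinh:S\to H$ is a proper continuous bijection, hence a homeomorphism.

Define $\theta>0$ by $\cosh\theta=M_*/\beta$ and $\sinh\theta=M/\beta$. For $\omega\ne0$, solve (8) by setting

$$M_*^2\lambda+i\ell\omega=\sigma|\omega|\cosh(z+\theta),\qquad MM_*\Omega=\sigma|\omega|\sinh(z+\theta). \tag{10}$$

By the subtraction formula for $\sinh$, the relation $s=\Omega-\lambda$ becomes

$$M(M_*^2s-i\ell\omega)=\beta\sigma|\omega|\sinh z. \tag{11}$$

This determines $z\in S$ continuously in terms of $(s,\omega)$. For fixed $\omega$, it is a bijection between $s\in H$ and $z\in S$.

Since $\operatorname{Re}(z+\theta)>0$, we have $\Omega\ne0$. If $\operatorname{Re}s>0$, then $\cos(\operatorname{Im}z)>0$ by (11), so $\operatorname{Re}\lambda>0$ by (10).

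As $z$ runs over $S$, (9) shows that $\cosh(z+\theta)$ covers exactly once the part of $H$ on or outside the ellipse with real semi-axis $M_*/\beta$ and imaginary semi-axis $M/\beta$. By (10), this is assertion 2.

For $\omega=0$ take $\lambda=Ms/(M_*-M)$, which satisfies (8) and assertion 1. It remains to check continuity there. If $(s,\omega)\to(s_0,0)$ with $s_0\ne0$ and $\omega\ne0$, then $\operatorname{Re}z\to\infty$ by (11). Hence $\cosh(z+\theta)/\sinh z\to e^\theta$, and (10)–(11) give $\lambda\to Me^\theta s_0/\beta=Ms_0/(M_*-M)$. ∎

From now on $\lambda$ is this root. The vector $X$ is then continuous and nonzero on $\Xi$.

**Lemma 2.** *The space $E$ extends continuously to $\Xi$, and $E=\{U:\ X\cdot A_1U=0\}$.*

*Proof.* From (1),

$$A_1U=\Big(p+v_1,\ \ M^2v+pe_1-\sum_ja_jF_j,\ \ (F_j-a_jv)_j\Big), \tag{12}$$

where $e_1=(1,0)$. For real $U$ this gives

$$U\cdot A_1U=(p+v_1)^2+\sum_j|F_j-a_jv|^2+mv_2^2-\beta^2v_1^2. \tag{13}$$

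So $A_1$ has six positive eigenvalues and one negative eigenvalue.

Let $\operatorname{Re}s>0$. For real $k$, the matrix $sA_0+ikA_1+i\omega A_2$ has positive definite Hermitian part. Hence (3) has no purely imaginary exponent, and $\dim E$ is constant on $\{\operatorname{Re}s>0\}$. At $(s,\omega)=(1,0)$, equation (3) reads $U'=-A_1^{-1}A_0U$. Since $A_0>0$, Sylvester's law of inertia gives $\dim E=6$.

The matrices are symmetric, so every solution of (3) satisfies

$$(X\cdot A_1U)'=-U\cdot(sA_0+i\omega A_2)X=\lambda\,X\cdot A_1U.$$

Because $\operatorname{Re}\lambda>0$, decaying solutions have $X\cdot A_1U=0$. As $A_1X\ne0$, this equation defines a hyperplane, which must therefore equal $E$. This hyperplane is defined and continuous on all of $\Xi$. ∎

**Lemma 3.** *The Lopatinski condition fails at $(s,\omega)\in\Xi$ if and only if*

$$\beta^2\lambda^2=(1-Rm)\,\omega^2. \tag{14}$$

*Proof.* The conditions (2) determine $U$ from $\varphi$, so their solutions form a line. Normalize $\varphi=R/(R-1)$. Then (2) gives, in order,

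$$v_2=iR\omega,\quad \beta^2p=2(i\ell\omega-M^2s),\quad p+v_1=s,\quad F_{1j}=i\omega b_j-a_jp,\quad F_{2j}=a_jv_2.$$

Insert these values in (12). The second scalar component is $M^2s-i\ell\omega+\beta^2p=i\ell\omega-M^2s$, and altogether

$$A_1U=\Big(s,\ \ (i\ell\omega-M^2s,\ iRm\omega),\ \ \big((i\omega b_j-sa_j)e_1\big)_j\Big).$$

Now use $-s=\lambda-\Omega$, $\ i\omega b-sa=g-\Omega a$ and $g\cdot a=|a|^2\lambda+i\ell\omega$, and then (7):

$$\begin{aligned}
X\cdot A_1U&=(\lambda-\Omega)\,\zeta\cdot\zeta+\Omega\big[\lambda(i\ell\omega-M^2s)-Rm\omega^2\big]+\lambda\,g\cdot(g-\Omega a)\\
&=\lambda M^2\Omega^2+\Omega\big[\omega^2-M_*^2\lambda^2-M^2s\lambda-Rm\omega^2\big]\\
&=\Omega\big[(1-Rm)\omega^2-\beta^2\lambda^2\big].
\end{aligned}$$

Since $\Omega\ne0$, Lemma 2 gives the claim. ∎

**Proof of the theorem.** If $\omega=0$, then $\lambda\ne0$, so (14) is false. Fix $\omega\neq0$. By Lemmas 1 and 3, the Lopatinski condition fails for some $s\in H$ exactly when a square root of $1-Rm$ lies in $H\setminus D_\omega$.

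Since $|\ell|\le|a||b|\le M|b|$, we have

$$M^2\sigma^2-M^2M_*^2-\beta^2\ell^2=M_*^2(M^2|b|^2-\ell^2)\ge0.$$

Therefore

$$(-1,1)\subset D_\omega\qquad\text{and}\qquad M\sigma>\beta|\ell|. \tag{15}$$

*Case $Rm\le1$.* Since $Rm>0$, the square roots lie in $(-1,1)\subset D_\omega$. So the shock is uniformly stable. Inequality (5) also holds, because its left side is nonpositive and its right side is positive.

*Case $Rm>1$.* The square roots are $\pm i\sqrt{Rm-1}$, and both belong to $H$. Equation (14) forces $\operatorname{Re}\lambda=0$, so it has no solution with $\operatorname{Re}s>0$. The shock is thus uniformly stable if both roots lie in $D_\omega$, and weakly stable otherwise. Both lie in $D_\omega$ exactly when

$$M_*^2\sqrt{Rm-1}+\beta|\ell|<M\sigma .$$

By (15), this is equivalent to (5). ∎

## 3. Complements

**Agreement with the determinant in [10].** In [10], $\varphi$ is first eliminated by cross-differentiation. This leaves the line of admissible traces $U$ unchanged, because $(s-i\ell\omega/M^2,\,i\omega)\neq0$ on $\Xi$. The determinant is then formed from six independent rows of the matrix (6) and the row $A_1U$.

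The kernel of (6) is exactly $\mathbb CX$ at every point of $\Xi$. Indeed, since $\Omega\ne0$, a kernel vector is determined by its component $v$, which satisfies $(\zeta\cdot\zeta)v=(\zeta\cdot v)\zeta$ by (7). Moreover $\zeta\cdot\zeta=\lambda^2-\omega^2\ne0$, by Lemma 1 and the fact that $\pm\beta\in D_\omega$. So that determinant vanishes exactly when $X\cdot A_1U=0$, and the two definitions of stability agree.

**The number of neutral frequencies.** The map in Lemma 1 is a bijection, so the proof also counts the failures. Put $q=M_*^4(Rm-1)$. For each $\omega\ne0$, the number of values of $s$ at which the Lopatinski condition fails is

$$\begin{cases}
0,& q<(M\sigma-\beta|\ell|)^2,\\
1,& (M\sigma-\beta|\ell|)^2\le q<(M\sigma+\beta|\ell|)^2,\\
2,& (M\sigma+\beta|\ell|)^2\le q.
\end{cases}$$

**Higher dimensions.** Let $\mathcal F$ be a $d\times d$ matrix with columns $f_j=(a_j,f_j')$, where a prime now denotes the tangential part of a vector. Keep (1). In (2), replace $v_2,\ F_{2j},\ \partial_2,\ b_j,\ \ell$ by $v',\ F_j',\ \nabla',\ f_j',\ \sum_ja_jf_j'$, reading products of tangential vectors as dot products. For $d=3$ this is the problem studied in [8].

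For $\omega=|\omega|\nu\in\mathbb R^{d-1}$ with $|\nu|=1$, set

$$b=(f_j'\cdot\nu)_j,\qquad \ell=a\cdot b,\qquad \sigma^2=M_*^2(1+|b|^2)-\ell^2.$$

Section 2 then applies line by line, with $\omega$ read as a vector in tangential components and as $|\omega|$ elsewhere. The form (13) is still nondegenerate with exactly one negative square, so $E$ is still a hyperplane. The continuity argument in Lemma 1 still holds because $\ell$ and $\sigma\geq1$ are bounded continuous functions of $\nu$.

Thus, in every dimension $d\ge2$, the shock is uniformly stable if and only if (5) holds for every unit vector $\nu$, and it is weakly stable otherwise. For $d=3$ this recovers [8, Theorem 4.1].
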